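# Flat Three–Space and Uniqueness of Multicenter Solutions in Dilaton–Axion Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We study stationary solutions of dilaton–axion gravity with one vector field whose three–space is flat. Earlier work obtained such solutions from an ansatz for the $Sp(4,R)$ coset matrix or from Killing spinors. Here neither is assumed. The Kähler geometry of the target space divides all solutions into four classes. Three are found explicitly: the dilaton–axion Israel–Wilson–Perjés (IWP) solutions, non–degenerate null geodesics, and a single $U$–duality orbit of null holomorphic curves, which the geodesic method misses. Any remaining solution is locally constant along straight lines or along the orbits of a homothety. We then prove that one simple pole of the coset matrix forces a solution to be IWP everywhere. This determines all multicenter solutions with such poles. An asymptotically flat solution is IWP if its charges are not all zero and obey the black hole relation. Whatever its charges, it is IWP or a null geodesic unless it is axisymmetric. Whether the fourth class is empty is not decided.

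PACS numbers: 04.20.Jb, 04.65.+e, 04.70.Bw

## 1 Introduction

Stationary fields in many theories of gravity are described by a three–dimensional $\sigma$–model coupled to the metric $h_{ij}$ of the space of Killing orbits [4]. The target metric is indefinite, so non–trivial fields can have zero energy–momentum tensor. The three–space is then flat, and sources can be held in equilibrium. In the Einstein–Maxwell theory the flatness condition leads to the IWP solutions, which depend on one complex harmonic function [5].

Dilaton–axion gravity with one vector field has the larger $U$–duality group $SO(2,3)\sim Sp(4,R)$ [3]. Gal'tsov and Kechkin [1] expressed it as a Kähler $\sigma$–model for a symmetric complex matrix $Z$, and soon afterwards simplified the form of this matrix [2]. Taking ${\rm Im}\,Z$ constant, they obtained a multicenter solution with flat three–space, in which magnetic and axion forces cancel [1]. An analog of the IWP family had been found by Kallosh, Kastor, Ortín and Torma [6]. Supersymmetric solutions with more vector fields were studied in [9].

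The closest work to ours is that of Clément and Gal'tsov [8]. Following [7], they wrote the coset matrix as the exponential of a linear combination of harmonic functions. They showed that this ansatz gives two families with flat three–space: the $U$–duals of the solutions [6], and a family of non–degenerate null geodesics. They also remarked that a complete enumeration of asymptotically flat solutions was lacking. The later theory of extremal solutions is built on nilpotent subalgebras [10], and more recently on monodromy matrices [11]. It too starts from a prescribed algebraic form of the solution. To our knowledge, it has not been determined what flatness alone implies in dilaton–axion gravity.

The difficulty is geometric. Flatness means that the image of the three–space is a totally null submanifold of the target. In the Einstein–Maxwell signature $(2,2)$ a null surface is automatically totally geodesic. In the present signature $(4,2)$ it has two transverse directions in which to bend, and we shall see that it can do so. However, the metric on these two directions is positive definite. The Gauss equation therefore expresses the size of the bending through the curvature of the target, and this gives both a local classification and an a priori estimate.

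The main consequence is a uniqueness theorem. If the coset matrix has a simple pole at even one point, the whole solution is a $U$–dual of the solutions [6]. No supersymmetry, spatial symmetry or asymptotic condition is needed. We also show that the two families of [8] exhaust the asymptotically flat solutions without axial symmetry, although they do not exhaust the local ones.

The paper is organized as follows. Sec. 2 recalls the $\sigma$–model and rewrites it in the vector representation of $SO(2,3)$. Secs. 3 and 4 contain the local classification. The estimate is derived in Sec. 5 and applied in Sec. 6 to multicenter and asymptotically flat solutions. A property of shear–free congruences needed in Sec. 4 is proved in the Appendix.

## 2 Three–dimensional $\sigma$–model

The action is

$$S=\frac1{16\pi}\int\Big\{-R+2(\partial\phi)^2+\tfrac12e^{4\phi}(\partial\kappa)^2-e^{-2\phi}F^2-\kappa F\tilde F\Big\}\sqrt{-g}\,d^4x .\tag{2.1}$$

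For a stationary metric $f(dt-\omega_idx^i)^2-f^{-1}h_{ij}dx^idx^j$, let $v,u,\chi$ be the electric, magnetic and twist potentials of [1]. The field equations say that the six scalars form a harmonic map into the space with metric

$$dl^2=\frac{df^2+(d\chi+v\,du-u\,dv)^2}{2f^2}+2d\phi^2+\tfrac12e^{4\phi}d\kappa^2-\frac{e^{2\phi}(du-\kappa\,dv)^2+e^{-2\phi}dv^2}{f},\tag{2.2}$$

and that the Ricci tensor of $h_{ij}$ is the pull–back of $dl^2$.

Following [2], put $z=\kappa+ie^{-2\phi}$, $\Phi=u-zv$, $E=if-\chi+v\Phi$, and

$$Z=Q+iP=\begin{pmatrix}E&\Phi\\ \Phi&-z\end{pmatrix},\qquad M=\begin{pmatrix}P^{-1}&P^{-1}Q\\ QP^{-1}&P+QP^{-1}Q\end{pmatrix}.\tag{2.3}$$

Then $\det P=-fe^{-2\phi}$ and $dl^2=\frac12{\rm Tr}(P^{-1}dZ\,P^{-1}d\bar Z)$. The harmonic map equation is

$$\Delta Z+i\,\nabla Z\cdot P^{-1}\nabla Z=0 .\tag{2.4}$$

We shall need the entries

$$M_{11}=\frac1f,\quad M_{12}=-\frac vf,\quad M_{14}=\frac uf,\quad M_{22}=\frac{v^2}f-e^{2\phi},\quad M_{44}=\frac{u^2}f-e^{-2\phi}-\kappa^2e^{2\phi}.\tag{2.5}$$

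The full target $Sp(4,R)/U(1,1)$ consists of the symmetric matrices of signature $(2,2)$ with $MJM=J$, where $J$ is the standard symplectic matrix. $U$–duality acts by $M\to G^TMG$.

The physical coordinates cover exactly the region $M_{11}>0$. Indeed, let $\epsilon_1,\epsilon_2$ be the first two basis vectors. In this region the form $M$ is positive on the span of $\epsilon_1$ and $JM\epsilon_1$, hence negative on its $M$–orthogonal complement. The complement contains $\epsilon_2-(M_{12}/M_{11})\epsilon_1$. So the upper left block of $M$ has negative determinant, which gives $f>0$ and ${\rm Im}\,z>0$.

Below, a *solution* is a non–constant smooth harmonic map from a connected open subset of Euclidean $R^3$ into the full target, with zero pull–back of $dl^2$. Solutions are real analytic by elliptic regularity [16].

It is convenient to pass to the vector representation. Let $V$ be the real five–dimensional space of triples $(a,Y,b)$, with $Y$ a symmetric $2\times2$ matrix and with scalar square $\det Y-ab$. Its signature is $(2,3)$. We extend the scalar product $\langle\ ,\ \rangle$ complex bilinearly and set

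$$\Psi=\frac{(1,Z,\det Z)}{\sqrt{-2\det P}},\qquad \langle\Psi,\Psi\rangle=0,\qquad\langle\Psi,\bar\Psi\rangle=-1 .\tag{2.6}$$

The target is the set of vectors obeying these two conditions, taken up to phase. The entries of $M$ are fixed linear combinations of those of $i\Psi\wedge\bar\Psi$. We include the isometry $Z\to-Z$ among the $U$–dualities, so that the group is $O(2,3)$.

Let $W$ be the orthogonal complement of $\Psi,\bar\Psi$. It is a complexified Minkowski space $R^{2,1}$, on which $\langle X,\bar Y\rangle$ is a Hermitian form of signature $(2,1)$. Write

$$d\Psi=i\alpha\Psi+\Theta,\tag{2.7}$$

with $\alpha$ real and $\Theta$ taking values in $W$. Then $dl^2=2\langle\Theta,\bar\Theta\rangle$, and the Levi–Civita connection ${\cal D}$ is the projection of $d-i\alpha$ onto $W$. From $d^2=0$ one obtains

$${\cal D}\wedge\Theta=0,\qquad i\,d\alpha=\langle\Theta\wedge\bar\Theta\rangle,\qquad{\cal D}^2X=-i\,d\alpha\,X+\langle X,\bar\Theta\rangle\wedge\Theta+\langle X,\Theta\rangle\wedge\bar\Theta .\tag{2.8}$$

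The conditions defining a solution become

$${\cal D}_i\Theta_i=0,\qquad{\rm Re}\,\langle\Theta_i,\bar\Theta_j\rangle=0 .\tag{2.9}$$

A central role belongs to the complex quadratic form

$$q=\langle\Theta,\Theta\rangle=-\frac{\det(dZ)}{2\det P}=-\frac{dE\,dz+d\Phi^2}{2fe^{-2\phi}} .\tag{2.10}$$

Its norm $|q|=(\sum|q_{ij}|^2)^{1/2}$ is invariant under $U$–duality.

## 3 Null geodesics and holomorphic curves

The real span $T$ of the vectors $\Theta_i$ is totally null in signature $(4,2)$, so a solution has rank at most two. By analyticity its rank is constant on a dense open set, and we work there.

Suppose first that the rank is one, so that $M$ depends on a single function $\sigma$. The field equation makes the acceleration of the curve $M(\sigma)$ parallel to its velocity. With an affine parameter we get a null geodesic and $\Delta\sigma=0$, as in [4]. Thus $\Theta=X\,d\sigma$, with $X$ parallel and $\langle X,\bar X\rangle=0$.

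If also $\langle X,X\rangle=0$, the real and imaginary parts of $X$ are null and orthogonal in $R^{2,1}$. Then $X$ is a complex multiple of a real null vector $k$, and the solution belongs to the family

$${\rm I}:\qquad\Psi=\Psi_0+Hk,\qquad\Delta H=0 .\tag{3.1}$$

Here $\Psi_0$ and $k$ are constant and orthogonal, and $H$ is any complex harmonic function. These are solutions because $\alpha=0$, $\Theta=k\,dH$ and ${\cal D}k=0$. All pairs $(\Psi_0,k)$ are equivalent under $O(2,3)$. A representative is

$$Z=\begin{pmatrix}0&i\\ i&-H\end{pmatrix},\qquad z=H,\qquad f=\frac1{{\rm Im}\,H},\tag{3.2}$$

which is the solution of [6]. Its matrix $M$ is an injective affine function of ${\rm Re}\,H$ and ${\rm Im}\,H$. The multicenter solution of [1] is in this class, with $H$ confined to a straight line in the complex plane.

If $\langle X,X\rangle\ne0$, we get the non–degenerate geodesics of [8],

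$${\rm II}:\qquad M=M_*e^{N\sigma},\qquad\Delta\sigma=0,\qquad|q|={\rm const}\cdot|\nabla\sigma|^2\not\equiv0,\tag{3.3}$$

with constant matrices $M_*$ and $N$.

Now let the rank be two and $d\alpha\equiv0$. By (2.8) and (2.9), the Hermitian form vanishes on the complex span of $T$. Hence $T$ is a complex line and the image is a holomorphic curve. In the gauge $\alpha=0$, the vector $\Psi$ is holomorphic in a coordinate $w$ on this curve.

Following Calabi's method [13], we differentiate $\langle\Psi,\bar\Psi\rangle=-1$ with respect to $w$ and $\bar w$ separately:

$$\langle\Psi^{(j)},\overline{\Psi^{(l)}}\rangle=0,\qquad j+l>0 .\tag{3.4}$$

The Hermitian complement of $\Psi$ has signature $(2,2)$. Therefore $\Psi',\Psi'',\dots$ span a space of dimension at most two.

If $\langle\Psi',\Psi'\rangle\equiv0$, the direction of $\Psi'$ is both real and holomorphic. It is then constant, and we return to class I.

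Otherwise choose $w$ so that $\langle\Psi',\Psi'\rangle=-1$. Then $\Psi'=(e_0-ie_1)/\sqrt2$ in a real orthonormal frame $e_0,e_1,e_2$ of $W$, with $e_0$ timelike. Differentiation gives $\langle\Psi,\Psi''\rangle=1$ and $\langle\Psi',\Psi''\rangle=0$. Together with (3.4) this implies

$$\Psi''=-\bar\Psi+p\,e_2,\qquad|p|=1 .$$

Since $p^2=\langle\Psi'',\Psi''\rangle$ is holomorphic, $p$ is constant. Multiplying $\Psi$ and $w$ by a common phase makes $p=1$.

The vector $\Psi'''$ is a combination of $\Psi'$ and $\Psi''$. The relations $\langle\Psi,\Psi'''\rangle=0$ and $\langle\Psi',\Psi'''\rangle=-1$ fix the coefficients:

$$\Psi'''=\Psi' .\tag{3.5}$$

The initial data for (3.5) amount to an orthonormal frame of $V$, so the curve is unique up to $O(2,3)$. The field equation reads $\Psi'\Delta w+e_2\,\nabla w\cdot\nabla w=0$. We arrive at the $U$–duals of

$${\rm III}:\qquad Z=\begin{pmatrix}\frac i2e^{2w}&e^w\\ e^w&-i\end{pmatrix},\qquad\Delta w=0,\qquad\nabla w\cdot\nabla w=0 .\tag{3.6}$$

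To see that (3.6) represents this curve, note that $\det P=-|e^w|^2/2$. The holomorphic vector $\Psi=e^{-w}(1,Z,\det Z)$ therefore satisfies (2.6) and $\langle\Psi',\Psi'\rangle=-1$. In particular $|q|=|\nabla w|^2$.

The functions $w$ in (3.6) are the harmonic morphisms from $R^3$ to the plane [12]. For example, $w$ may be defined implicitly by ${\bf n}(w)\cdot{\bf x}=1$, where ${\bf n}$ is any holomorphic curve in $C^3$ with ${\bf n}\cdot{\bf n}=0$.

The representative (3.6) has $z=i$. It is an Einstein–Maxwell IWP field [5] with a null Maxwell tensor, and such fields are known to solve the present theory [1]. Its duals have non–trivial scalars. For instance, the interchange $E\leftrightarrow z$ of [2] gives

$$z=\tfrac i2e^{2w},\qquad\Phi=e^w,\qquad f=1/\cos(2\,{\rm Im}\,w).$$

Class III has rank two and $q\not\equiv0$, so it lies in neither family of [8]. Its image is not totally geodesic, since ${\cal D}\Psi'=e_2\,dw$.

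## 4 Non–holomorphic null surfaces

It remains to treat class IV, defined by $d\alpha\not\equiv0$. We work where $d\alpha\neq0$. The image is a surface $\Sigma$, and the Hermitian form has signature $(1,1)$ on the complex span of $T$. So there is a frame $m,l,n$ of $W$ along $\Sigma$, with Hermitian Gram matrix ${\rm diag}(-1,1,1)$, such that

$$\Theta=\zeta\,m+\bar\zeta\,l .\tag{4.1}$$

Here $\zeta$ is a complex one–form and $\Omega=\frac i2\zeta\wedge\bar\zeta\ne0$. By (2.8), $d\alpha=4\Omega$. We fix the phase of $n$ by requiring $C=\langle n,n\rangle\ge0$.

The connection takes the form

$$\begin{aligned}{\cal D}m&=a_1m+\mu\,l+A\,n,\\ {\cal D}l&=\bar\mu\,m+a_2l+B\,n,\\ {\cal D}n&=\bar A\,m-\bar B\,l+a_3n,\end{aligned}\tag{4.2}$$

with imaginary $a_1,a_2,a_3$. Subtracting the conjugated $l$–component of ${\cal D}\wedge\Theta=0$ from its $m$–component gives $(a_1+a_2)\wedge\zeta=0$. Hence $a_1+a_2=0$.

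We now compute in two ways the sum of the $mm$ and $ll$ entries of ${\cal D}^2$. From (4.2) it equals $B\wedge\bar B-A\wedge\bar A$. From (2.8), the full trace of ${\cal D}^2$ is $6\,\zeta\wedge\bar\zeta$, and its $nn$ entry is

$$\big(2+|\langle n,m\rangle|^2-|\langle n,l\rangle|^2\big)\,\zeta\wedge\bar\zeta=(1+C^2)\,\zeta\wedge\bar\zeta .$$

The last equality follows by expanding the unit vector $\bar n$ in the frame $m,l,n$. Comparison gives the Gauss equation

$$A\wedge\bar A-B\wedge\bar B=(C^2-5)\,\zeta\wedge\bar\zeta .\tag{4.3}$$

The $n$–components of ${\cal D}\wedge\Theta=0$ and of the field equation are

$$A\wedge\zeta+B\wedge\bar\zeta=0,\qquad A\cdot\zeta+B\cdot\bar\zeta=0 .\tag{4.4}$$

The first shows that $A$ and $B$ are combinations of $\zeta$ and $\bar\zeta$. Let $\vartheta=\vartheta^1+i\vartheta^2$, where $\vartheta^1,\vartheta^2$ is an orthonormal coframe of the plane orthogonal to the level curves of $M$. Write $\zeta=\xi\vartheta+\eta\bar\vartheta$. The general solution of (4.4) is

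$$A=a\bar\xi\,\vartheta+b\bar\eta\,\bar\vartheta,\qquad B=-a\eta\,\vartheta-b\xi\,\bar\vartheta .\tag{4.5}$$

Substitution into (4.3) yields the basic identities

$$|a|^2+|b|^2=C^2-5,\qquad|A|^2+|B|^2=(C^2-5)\,|\zeta|^2 .\tag{4.6}$$

The second fundamental form of $\Sigma$ is

$$A\zeta+B\bar\zeta=(|\xi|^2-|\eta|^2)(a\,\vartheta^2-b\,\bar\vartheta^2).\tag{4.7}$$

In particular $C\ge\sqrt5$. Put $C=\cosh2y$, $S=\sinh2y$, $c=\cosh y$, $s=\sinh y$. Then $n=c\,e_1+is\,e_0$ in a real orthonormal frame, and the Hermitian complement of $n$ is spanned by $c\,e_0-is\,e_1$ and $e_2$.

The plane $T$ is null and is not a complex line. It is therefore the graph of an antilinear isometry between these two directions. Adjusting the phase of $\Psi$, we can take

$$m=c\,e_0-is\,e_1,\qquad l=e_2,\qquad q=-C\zeta^2+\bar\zeta^2 .\tag{4.8}$$

Modulo $\Psi$ and $\bar\Psi$, write

$$de_0=\beta_1e_1+\beta_2e_2,\qquad de_1=\beta_1e_0+\rho\,e_2,\qquad de_2=\beta_2e_0-\rho\,e_1 .$$

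Differentiating $m,l,n$ and using $a_1+a_2=0$, we find

$$A=C\beta_1-i\,dy,\qquad B=-c\rho+is\beta_2,\qquad 2\alpha=-S\beta_1,\qquad(a_1,a_2,a_3)=(i\alpha,-i\alpha,-3i\alpha).\tag{4.9}$$

Since $\langle m,m\rangle=-C$ and $\langle n,m\rangle=-iS$, the $n$–components of ${\cal D}^2m$ and ${\cal D}^2l$ give the Codazzi equations

$$dA-4i\alpha\wedge A-\mu\wedge B=-2SC\,\Omega,\qquad dB-2i\alpha\wedge B-\bar\mu\wedge A=0 .\tag{4.10}$$

Let us show that $|a|=|b|$ cannot hold on an open set. If $a=b=0$, then (4.9) gives $\alpha=0$, contrary to $d\alpha\ne0$. Otherwise $C^2>5$, and (4.5) gives $B=e^{2i\psi}\bar A$ for a real function $\psi$. In that case (4.3) and (4.10) imply

$$2C\,dy\wedge\beta_1=(C^2-5)\,\Omega,\qquad(d\psi-3\alpha)\wedge A=iSC\,\Omega .\tag{4.11}$$

The real and imaginary parts of the second equation determine $d\psi$:

$$d\psi-3\alpha=\frac{2SC^2}{C^2-5}\,\beta_1,\qquad\text{that is,}\qquad d\psi=-\frac{C^2+15}{C^2-5}\,\alpha .$$

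Take the exterior derivative, using $d\alpha=4\Omega$ and $dy\wedge\alpha=-S(C^2-5)\Omega/4C$. The result is

$$\frac{20S^2+4(C^2+15)}{C^2-5}\,\Omega=0,\tag{4.12}$$

which is impossible.

Thus $|a|\ne|b|$ on a dense open set. There the real and imaginary parts of (4.7) span all the trace–free quadratic forms on the plane orthogonal to the level curves. They therefore determine the conformal structure of that plane. But they depend only on the point of $\Sigma$, so this conformal structure descends to $\Sigma$.

In a corresponding complex coordinate $w$ we have $M=M(w,\bar w)$ and $\nabla w\cdot\nabla w=0$. The tangential part of the field equation then has the form

$$\Delta w=\gamma(w,\bar w)\,\nabla w\cdot\nabla\bar w .\tag{4.13}$$

Let ${\bf k}$ be the curvature vector of the level curves. Differentiating $\nabla w\cdot\nabla w=0$ shows that the Hessian of $w$ has zero trace on the plane orthogonal to these curves. Hence $\Delta w=-{\bf k}\cdot\nabla w$, and (4.13) becomes

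$${\bf k}\cdot d{\bf x}=-\gamma\,d\bar w-\bar\gamma\,dw .\tag{4.14}$$

The Appendix shows that, where ${\bf k}\ne0$, this condition makes the curves the orbits of a homothety. (We count isometries among homotheties.) In class III one has $\Delta w=0$, so the level curves are straight.

We have proved the following classification.

*Every solution with flat three–space belongs to one of the classes I–IV. Classes I, II and III are given by (3.2), (3.3) and (3.6), up to $U$–duality. Near every point of a dense open set, a solution of class IV is constant either along a congruence of straight lines or along the orbits of a homothety of $R^3$. A solution is of class I if and only if $q\equiv0$.*

## 5 Growth of the coset matrix

Although $q$ vanishes on class I, it controls the entire solution in the other classes. Take a straight segment or half–line in the domain. In class IV we require that it start at a point where $d\alpha\ne0$. Let $L$ be the integral of $|q|^{1/2}$ along it from the initial point. We shall show that

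$$\|M\|\le k_1e^{k_0L},\qquad\|\nabla M\|\le k_1|q|^{1/2}e^{k_0L}\qquad(\text{classes II, III, IV}),\tag{5.1}$$

where $k_0,k_1$ do not depend on the position along the line.

In class II, analyticity keeps $M^{-1}dM$ proportional to $N$. So (3.3) persists along the line, and the change of $\sigma$ is at most ${\rm const}\cdot L$.

In class III the curve (3.6) is closed in the target: it is a conic with two points removed, neither of which belongs to the target. The solution therefore stays on it, and $w$ continues along the line, changing by at most $L$. Since $\Psi$ is linear in $e^{\pm w}$, (5.1) follows.

In class IV, (4.8) and $C>2$ give $|q|\ge C|\zeta|^2/2$. Also $s^2\ge C/4$. Then (4.6) and (4.9) imply

$$|\beta_1|,\ |\beta_2|,\ |\rho|,\ |\langle\Theta,e_a\rangle|\ \le\ 2\sqrt C\,|\zeta|\ \le\ 3\,|q|^{1/2}.\tag{5.2}$$

Consider the positive definite tensor

$${\cal G}=2\,{\rm Re}\,\Psi\otimes\bar\Psi+e_0\otimes e_0+e_1\otimes e_1+e_2\otimes e_2 .$$

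The form $\alpha$ drops out of $d{\cal G}$, and all other coefficients in the derivatives of the frame are bounded by (5.2). Thus for every fixed non–zero covector $\lambda$,

$$|d\ln{\cal G}(\lambda,\lambda)|\le{\rm const}\cdot|q|^{1/2}.\tag{5.3}$$

The line may cross zeros of $d\alpha$, where the frame is undefined. These are isolated on the line by analyticity. By (5.3), ${\cal G}$ is bounded near each of them. We must check that it does not jump.

The vector $\bar n$ is proportional to the vector product in $W$ of two components of $\Theta$. Hence $n\otimes\bar n$ is meromorphic along the line, and so is $C^2$. Set $\Pi_\pm=e_1\otimes e_1\pm e_0\otimes e_0$. Then

$$2\,n\otimes\bar n=C\,\Pi_++\Pi_-+iS\,(e_0\otimes e_1-e_1\otimes e_0).$$

The square of the imaginary part, viewed as an operator, is $S^2\Pi_-$. So $\Pi_-$ is meromorphic. Completeness of the frame then makes $e_2\otimes e_2$ meromorphic, and the real part makes $\Pi_+\otimes\Pi_+$ meromorphic.

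Bounded meromorphic functions are continuous, and the positive semidefinite tensor $\Pi_+$ is determined continuously by its tensor square. Therefore ${\cal G}$ is continuous.

Integrating (5.3), we bound $\Psi$ and the $e_a$ by an exponential of $L$. Since $M$ is linear in $\Psi\wedge\bar\Psi$, this and (5.2) prove (5.1).

## 6 Multicenter and asymptotically flat solutions

We say that a solution defined in a punctured neighborhood of ${\bf x}_0$ has a *simple pole* there if

$$M=\frac{M_0}r+{\cal R},\qquad{\cal R}=O(1),\qquad\nabla{\cal R}=O(1/r),\tag{6.1}$$

where $r=|{\bf x}-{\bf x}_0|$ and $M_0\ne0$ is constant. This is the behavior of extremal dilaton black holes and of the monopoles of [1].

From $MJM=J$ we get $M_0JM_0=0$, so the image of $M_0$ lies in a Lagrangian plane. After a $U$–duality, only the upper left $2\times2$ block of $M_0$ is non–zero.

This block cannot have rank one. If it did, we could take $M_0={\rm diag}(c_0,0,0,0)$ with $c_0>0$, using the symmetry $M\to-M$ if necessary. The physical coordinates would then be valid near the pole. By (2.5),

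$$\partial_r\ln f=1/r+O(1),\qquad u,v=O(r),\qquad\nabla u,\nabla v=O(1),$$

and $e^{2\phi}$, $e^{-2\phi}$, $\kappa^2e^{2\phi}$ would be bounded. The negative term in the radial component of (2.2) would be $O(1/r)$. It could not cancel the first term, which is at least of order $1/r^2$.

So the block is invertible. Denote it by $P_0^{-1}$. Then (2.3) and (6.1) give

$$P=rP_0+O(r^2),\qquad Q=O(r),\qquad\nabla Z=O(1).$$

Place the pole at the origin and consider the solutions $Z_\varepsilon({\bf x})=Z(\varepsilon{\bf x})/\varepsilon$ of (2.4). On compact subsets of $R^3\setminus\{0\}$, the quantities $Z_\varepsilon$, $\nabla Z_\varepsilon$ and $P_\varepsilon^{-1}$ are bounded as $\varepsilon\to0$. By (2.4), so is $\Delta Z_\varepsilon$. Elliptic estimates show that every sequence $\varepsilon\to0$ has a subsequence converging in $C^1_{\rm loc}$. The limit solves (2.4) and has $P=rP_0$ and $|Q|\le{\rm const}\cdot r$.

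For this limit, the real part of (2.4) is

$$\Delta Q=\frac2r\,\partial_rQ .$$

Its modes of angular order $j$ behave as $r^{j+1}$ and $r^{-j}$. The bound on $Q$, which holds for all $r$, leaves only $Q=rQ_0$ with $Q_0$ constant.

The imaginary part of (2.4) now gives $(P_0^{-1}Q_0)^2=-I$. The real matrix $P_0^{-1}Q_0$ thus has eigenvalues $\pm i$, and $\det(Q_0+iP_0)=0$. By (2.10), $q$ vanishes for the limit. Since the sequence was arbitrary,

$$r^2|q|\to0\qquad\text{as }r\to0 .\tag{6.2}$$

Along a radial segment, (6.2) gives $L=o(\ln(1/r))$. If the solution were not of class I, (5.1) would give $\|M\|=O(r^{-1/2})$, contradicting (6.1). This proves the uniqueness theorem.

*A solution with flat three–space and at least one simple pole is everywhere a $U$–dual of the IWP solution (3.2).*

In particular, suppose that the domain is $R^3$ minus finitely many simple poles ${\bf x}_j$, and that $M$ is bounded at infinity. Since $M$ is an injective affine function of $H$, the harmonic function $H$ is bounded at infinity and is $O(1/r)$ at each pole. *The multicenter solutions are therefore exactly the $U$–duals of (3.2) with*

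$$H=H_\infty+\sum_j\frac{h_j}{|{\bf x}-{\bf x}_j|},\qquad H_\infty,\ h_j\in C .\tag{6.3}$$

The hypothesis of a pole cannot simply be dropped. The solution (3.6) with $w=x^1+ix^2$ is smooth and has $f>0$ on all of $R^3$, but it is not of class I.

Now consider a solution whose domain contains the exterior of a ball, with $M\to M_\infty$ at infinity. This covers both asymptotically flat and asymptotically Taub–NUT fields. Suppose that it is of class III or IV, and choose a generic point far from the ball.

The nearby level curves cannot all be straight. Otherwise, from each nearby point, one half of the level line would run to infinity without meeting the ball. By analyticity $M$ would be constant on that half–line. Then $M=M_\infty$ on an open set, and hence everywhere. This excludes class III.

In class IV there is therefore a homothetic vector field ${\bf K}\neq0$ with ${\bf K}\cdot\nabla M=0$, first locally and then everywhere by analyticity. If ${\bf K}$ contains a dilation, or is a translation or a screw motion, an open set of its orbits escapes to infinity without meeting the ball. This gives the same contradiction. So ${\bf K}$ is a rotation, and we obtain:

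*An asymptotically flat or Taub–NUT solution with flat three–space which is not axisymmetric is of class I or II. That is, it belongs to one of the two families of [8].*

Finally, introduce the charges of [8] by

$$E=i-\frac{2i\,\mathsf m}r+\dots,\qquad z=i-\frac{2i\,\mathsf d}r+\dots,\qquad\Phi=-\frac{i\sqrt2\,\mathsf e}r+\dots,$$

where the remainders are $o(1/r)$ and have gradients $o(1/r^2)$. The complex numbers $\mathsf m,\mathsf d,\mathsf e$ combine the mass and NUT charge, the dilaton and axion charges, and the electric and magnetic charges. By (2.10),

$$q=(2\,\mathsf m\mathsf d+\mathsf e^2)\,\big(d(1/r)\big)^2+o(r^{-4}).$$

The black holes of [3] satisfy $2\,\mathsf m\mathsf d+\mathsf e^2=0$. Assume this relation. Then $L$ stays bounded along a ray going to infinity. Outside class I, (5.1) gives $\nabla M=o(r^{-2})$ on that ray, so all the charges vanish. Hence, with or without axial symmetry:

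*A solution with flat three–space whose charges are not all zero and satisfy $2\,\mathsf m\mathsf d+\mathsf e^2=0$ is a $U$–dual of the IWP solution (3.2).*

## 7 Conclusion

The Kähler formulation of [1] allows the flatness condition to be analyzed without an ansatz. The monopole–axion solution of [1] lies in the family (6.3), and we have shown that this family contains every multicenter solution with simple poles. Since the solutions (3.2) admit Killing spinors [6], the balance of forces expressed by flatness makes every such configuration $U$–dual to a supersymmetric one. Locally this conclusion fails, and the null holomorphic curves (3.6) show that the geodesic method of [8] is incomplete.

One question remains open. We have reduced class IV to a problem in two variables, but we have neither constructed a solution of this class nor excluded it. An asymptotically flat example would have to be axisymmetric. It could have no simple pole, and its charges, unless all zero, would violate the black hole relation.

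The argument uses the fact that the target metric has only two negative directions. With several vector fields the directions transverse to a null surface are indefinite, and (4.6) would need a substitute.

## Appendix

Here we prove that curves satisfying (4.14), with $\nabla w\cdot\nabla w=0$ and ${\bf k}\ne0$, are orbits of a homothety. We use a complex triad, as in [14]. A related dichotomy for harmonic morphisms in higher dimensions is due to Bryant [15]. The notation of this Appendix is independent of that of Secs. 3–6.

Let ${\bf u}$ be the unit tangent to the curves. Take ${\bf m}$ proportional to $\nabla w$, with ${\bf m}\cdot\bar{\bf m}=1$, and fix its phase by

$${\bf k}=\nabla_{\bf u}{\bf u}=k({\bf m}+\bar{\bf m}),\qquad k>0 .$$

Put $D={\bf u}\cdot\nabla$ and $\delta={\bf m}\cdot\nabla$. Since $\nabla_{\nabla w}\nabla w=0$, we have

$$\nabla_{\bf m}{\bf m}=\nu{\bf m},\quad\nabla_{\bf m}{\bf u}=\varrho{\bf m},\quad\nabla_{\bar{\bf m}}{\bf m}=-\bar\varrho{\bf u}-\bar\nu{\bf m},\quad\nabla_{\bf u}{\bf m}=-k{\bf u}+i\epsilon'{\bf m},$$

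where $\varrho=\theta+i\epsilon$ and $\epsilon'$ is real.

By (4.14), the one–form ${\bf k}\cdot d{\bf x}$ is a pull–back from the $w$–plane. Its exterior derivative therefore vanishes on the pair $({\bf u},{\bf m})$, which gives $Dk=(i\epsilon'-\varrho)k$. Thus $\epsilon'=\epsilon$, and

$$Dk=-\theta k,\qquad[{\bf u},{\bf m}]=-k{\bf u}-\theta{\bf m},\qquad[{\bf m},\bar{\bf m}]=-2i\epsilon\,{\bf u}+\bar\nu{\bf m}-\nu\bar{\bf m}.\tag{A.1}$$

The vanishing of the curvature components $R({\bf u},{\bf m}){\bf u}$, $R({\bf m},\bar{\bf m}){\bf u}$ and $R({\bf u},{\bf m}){\bf m}$ gives

$$\begin{gathered}\delta k=k(\nu+k),\qquad D\varrho+\varrho^2=2k\nu,\qquad\delta\bar\varrho=k(\bar\varrho-\varrho),\\ D\nu=i\,\delta\epsilon-k\varrho-ik\epsilon-\theta\nu .\end{gathered}\tag{A.2}$$

Applying the first commutator in (A.1) to $\ln k$ yields $D\nu=\theta k-\delta\theta-\theta\nu$. Comparison with (A.2) gives

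$$\delta\varrho=2k\varrho,\qquad\delta\theta=k\theta .\tag{A.3}$$

Applying the second commutator to $\varrho$ yields

$$(\varrho-\bar\varrho)(2k\nu+D\varrho)=4k\bar\nu\varrho .$$

In terms of $Y=D\varrho+\theta\varrho=2k\nu-i\epsilon\varrho$, this is

$$2i\epsilon\,Y=\varrho\,\bar Y .\tag{A.4}$$

Suppose $Y\ne0$ on an open set. Then $\varrho$ does not vanish identically there, and (A.4) gives $\theta^2=3\epsilon^2$. Where $\varrho\ne0$, the ratio $\varrho/\bar\varrho$ is thus locally constant. Equating $\delta\ln\varrho$ and $\delta\ln\bar\varrho$ by (A.2) and (A.3) gives $\varrho=-\bar\varrho$. Hence $\theta=\epsilon=0$, a contradiction. Therefore $Y=0$, and

$$D\theta=-\theta^2,\qquad k(\nu-\bar\nu)=i\epsilon\theta .\tag{A.5}$$

Consider the one–form $\beta=(\theta{\bf u}-{\bf k})\cdot d{\bf x}$. From (A.1)–(A.5),

$$d\beta({\bf u},{\bf m})=k\theta-\delta\theta=0,\qquad d\beta({\bf m},\bar{\bf m})=2i\epsilon\theta-2k(\nu-\bar\nu)=0 .$$

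Locally $\beta=d\ln\Lambda$, so that $D\Lambda=\theta\Lambda$ and $\delta\Lambda=-k\Lambda$. The vector field ${\bf K}=\Lambda{\bf u}$ then satisfies

$$\partial_iK_j+\partial_jK_i=2\Lambda\theta\,\delta_{ij}.$$

By (A.3) and (A.5), $\delta(\Lambda\theta)=D(\Lambda\theta)=0$. Thus $\Lambda\theta$ is constant, and ${\bf K}$ is a homothety tangent to the curves.
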